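\documentclass[abstract=true]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\D{\mathsf{D}}
\newcommand\SAW{\mathrm{SAW}}
\newcommand\eps{\varepsilon}

\title{Self-avoiding walks and transcendental generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_n$ be the number of self-avoiding walks of length $n$ on $\Z^d$ starting at the origin. We show that the generating function $F_{\SAW}(z)=\sum_{n\geq1}c_nz^n$ is transcendental for every even $d\geq 6$, and that it is not rational for any $d\geq5$. Both statements follow from matching upper and lower bounds on the singularity behind the dominant pole, which turns out to be logarithmic in even dimensions.

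We also show that every Cayley graph of a finitely presented group with unsolvable word problem has a transcendental connective constant. Lehner and Lindorfer proved that the generating function and the connective constant are algebraic on quasi-transitive graphs with only thin ends; thus both conclusions can fail once a thick end is present.
\end{abstract}

\section{Introduction}

A \emph{walk} of length $n$ in a simple graph is a sequence $w(0),\dots,w(n)$ of vertices in which consecutive terms are adjacent. It is \emph{self-avoiding}, or a \emph{SAW}, if no vertex is repeated. The standard references for this model are the books of Madras and Slade~\cite{MS} and Slade~\cite{Slade}.

Write $c_n$ for the number of SAWs of length $n$ from a fixed vertex of a connected, locally finite, quasi-transitive graph. By a theorem of Hammersley~\cite{Ham}, the numbers $c_n^{1/n}$ converge. Their limit $\mu$ is the \emph{connective constant}, and $z_c=1/\mu$ is the radius of convergence of
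\[
F_{\SAW}(z)=\sum_{n\geq1}c_nz^n .
\]
A basic way of asking whether the model can be solved on a given graph is to ask whether $F_{\SAW}$ is rational or algebraic.

The known positive answers concern graphs which resemble a line or a tree. Alm and Janson~\cite{AJ} proved rationality for one-dimensional lattices. Following work of Lindorfer and Woess~\cite{LW}, Lehner and Lindorfer~\cite{LL} proved that $F_{\SAW}$, and hence $\mu$, is algebraic whenever all ends of the graph are \emph{thin}, that is, no end contains infinitely many disjoint rays. They also showed that a thick end prevents the language of SAWs from being multiple context-free. This excludes one way of proving algebraicity, but it does not restrict the numbers $c_n$.

The first graphs with a thick end that come to mind are the lattices $\Z^d$ with $d\geq2$, where no exact solution is expected. Guttmann and Enting~\cite{GE} proposed a numerical test for this, and Rechnitzer~\cite{Rech} proved that the generating function of polygons on $\Z^2$ is not D-finite if horizontal and vertical steps are counted by separate variables. His theorem does not pass to the series in one variable. We know of no published proof, for any $d\geq2$, that $F_{\SAW}$ is transcendental on $\Z^d$, or even that it is not rational. Our first main result provides such proofs in high dimensions.

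\begin{thm}\label{thm:main-1}
Let $F_{\SAW}$ be the SAW-generating function of $\Z^d$. If $d\geq6$ is even, then $F_{\SAW}$ is transcendental over $\mathbb{C}(z)$. For every $d\geq5$, it has no meromorphic continuation to a neighbourhood of $z_c$, and in particular it is not rational.
\end{thm}

By the theorem of Chomsky and Sch\"utzenberger, it follows that for even $d\geq6$ no unambiguous context-free language has $c_n$ words of length $n$ for every $n$, however the walks are encoded.

Transcendence is often detected from the leading asymptotics of the coefficients, see Flajolet~\cite{Fla}. This is impossible here, because Hara and Slade~\cite{HS1,HS2} proved that $c_n\sim A\mu^n$ for $d\geq5$, just as for a rational function. We therefore remove the pole. Let
\[
\chi(z)=1+F_{\SAW}(z),\qquad Q(z)=\frac{(z\chi(z))'}{\chi(z)^2},\qquad \D=z\frac{\mathrm d}{\mathrm dz}.
\]
Then $Q(z)$ is the probability that two independent SAWs, each chosen with weight $z^{\text{length}}$, meet only in their common starting point. Theorem~\ref{thm:main-1} is a consequence of the following sharper statement.

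\begin{thm}\label{thm:main-2}
Let $d\geq5$ and $q=\lceil d/2\rceil-2$. For $z<z_c$ put $\eps=1-\mu z$ and
\[
\Lambda=\begin{cases}\log(1/\eps)&\text{if $d$ is even,}\\ \eps^{-1/2}&\text{if $d$ is odd.}\end{cases}
\]
There are constants $c,C>0$ such that $c\Lambda\leq-\D^qQ(z)\leq C\Lambda$ for all sufficiently small $\eps>0$.
\end{thm}

Corrections to mean-field behaviour of this form have long been predicted, see Guttmann~\cite{Gut}. Upper bounds on such corrections are what the lace expansion of Brydges and Spencer~\cite{BS} naturally gives, as in~\cite{HS1} and \cite[Chapter~6]{MS}. The difficulty is the lower bound: the expansion is an alternating series, and for small $d$ no single term is known to dominate it.

Our second main result concerns the connective constant, which can be algebraic in the presence of a thick end, as Duminil-Copin and Smirnov~\cite{DCS} showed for the hexagonal lattice.

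\begin{thm}\label{thm:main-3}
Let $\Gamma$ be a finitely presented group with unsolvable word problem. Then the connective constant of every Cayley graph of $\Gamma$ is uncomputable, and in particular transcendental.
\end{thm}

This is a short deduction from the strict inequalities of Grimmett and Li~\cite{GL}. The idea of obtaining transcendence from the word problem is taken from Bodart's work~\cite{Bod} on the spectral radius.

These results fall short of a converse to the theorem of Lehner and Lindorfer. We prove nothing about $\Z^d$ for $2\leq d\leq4$, we do not prove transcendence for odd $d$, and we do not exclude that $F_{\SAW}$ is D-finite.

The proof of Theorem~\ref{thm:main-2} compares the alternating series with a positive quantity, namely the $q$-th moment of the time at which two independent SAWs first meet. In Section~\ref{sec:meeting} we determine the order of this moment by the second moment method, which is classical for intersections of random walks~\cite{Law}. In Section~\ref{sec:series} we show that the moment equals $-\D^qQ$ up to a smaller error. For this we expand around an interior point of a walk, as in \cite[Chapter~5]{MS}, and switch off all long-range constraints across that point. The last device is a local version of the walks with finite memory used in~\cite{Kes,BS}. Theorem~\ref{thm:main-3} is proved in Section~\ref{sec:groups}, which is independent of the rest of the paper.

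\section{Basic background}\label{sec:basics}

Until the end of Section~\ref{sec:series} we fix $d\geq5$ and use $q$, $\eps$ and $\Lambda$ as in Theorem~\ref{thm:main-2}. Note that $q\geq1$. In all estimates we assume $z_c/2\leq z<z_c$, so that $0<\eps\leq1/2$. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

\subsection{Two-point functions}

Let $c_n(x)$ be the number of SAWs of length $n$ from $0$ to $x\in\Z^d$, and let
\[
g(x)=\sum_{n\geq0}c_n(x)z^n,\qquad h(x)=\sum_{n\geq1}c_n(x)z^n .
\]
These are even functions of $x$, they are increasing in $z$, and $\sum_xg(x)=\chi$. We write $*$ for convolution on $\Z^d$, $g^{*m}$ for the $m$-fold convolution power, $\norm{\cdot}_p$ for the norm of $\ell^p(\Z^d)$, and $\hat g(k)=\sum_xg(x)e^{\mathrm ik\cdot x}$ for $k\in[-\pi,\pi]^d$.

Cutting a SAW into two parts shows that $c_{n+m}(x)\leq(c_n*c_m)(x)$, and consequently $c_n\geq\mu^n$. Everything else that we need to know about SAWs on $\Z^d$ is contained in the following theorem.

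\begin{thm}[Hara and Slade~\cite{HS1,HS2}]\label{thm:HS}
For every $d\geq5$ the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:count} $c_n\leq C\mu^n$ and $\sum_x\abs{x}^2c_n(x)\leq Cn\mu^n$ for all $n$.
\item\label{itm:bubble} The value $B$ of $\norm{h}_2^2$ at $z=z_c$ satisfies $B(1+B)<1$.
\item\label{itm:infrared} $\abs{\hat g(k)}\leq C\abs{k}^{-2}$ for all $z<z_c$ and all $k\neq 0$.
\end{enumerate}
\end{thm}

Statement~\ref{itm:bubble} comes from their numerical estimate $B\leq0.493$. It gives $\norm{h}_2^2\leq B<1$ and $\norm{g}_2^2\leq1+B$. By~\ref{itm:count} we have $\abs{\hat g(k)}\leq\chi\leq C/\eps$, which together with~\ref{itm:infrared} yields
\begin{equation}\label{eq:massive}
\abs{\hat g(k)}\leq\frac{C}{\abs{k}^2+\eps}.
\end{equation}

Applying $\D$ to a generating function weights every walk by its length. The next lemma converts such weights into convolutions.

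\begin{lem}\label{lem:derivatives}
For every $i\geq0$ we have, pointwise on $\Z^d$,
\[
\D^ig\leq i!\,g^{*(i+1)}\qquad\text{and}\qquad\D^i(g*g)\leq(i+1)!\,g^{*(i+2)}.
\]
Moreover, $\norm{g^{*(q+2)}}_\infty\leq C\Lambda$.
\end{lem}

\begin{proof}
A SAW of length $n$ can be cut into $i+1$ possibly trivial parts in $\binom{n+i}{i}\geq n^i/i!$ ways, which proves the first inequality. The second follows from the first by the product rule. Finally, $q+2=\lceil d/2\rceil$, so Fourier inversion and~\eqref{eq:massive} give
\[
\norm{g^{*(q+2)}}_\infty\leq C\int_{[-\pi,\pi]^d}\frac{\mathrm dk}{(\abs k^2+\eps)^{\lceil d/2\rceil}}\leq C\Lambda.\qedhere
\]
\end{proof}

If the additional convolution factors are shared between at least two functions, then a better bound is available.

\begin{lem}\label{lem:shared}
Let $m\geq2$ and let $e_1,\dots,e_m$ be positive integers with sum $q+1$. There are $\theta_1,\dots,\theta_m\in(0,1)$ with sum $1$ such that
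\[
\prod_{l=1}^m\norm{g^{*(e_l+1)}}_{2/(1-\theta_l)}\leq\begin{cases}C&\text{if }d\geq6,\\ C\eps^{-1/4}&\text{if }d=5.\end{cases}
\]
\end{lem}

\begin{proof}
By the Hausdorff--Young inequality and~\eqref{eq:massive},
\begin{equation}\label{eq:HY}
\norm{g^{*(e+1)}}_{2/(1-\theta)}\leq C\left(\int_{[-\pi,\pi]^d}(\abs k^2+\eps)^{-2(e+1)/(1+\theta)}\,\mathrm dk\right)^{(1+\theta)/2}.
\end{equation}
This is bounded uniformly in $\eps$ as soon as $\theta>\rho(e)$, where $\rho(e)=4(e+1)/d-1$. For $d\geq6$ it therefore suffices to check that the positive numbers among the $\rho(e_l)$ have sum less than $1$.

Since $m\geq2$, every $e_l$ is at most $q\leq(d-3)/2$, so $\rho(e_l)\leq1-2/d$. This settles the case that at most one of them is positive. If $s\geq2$ of them are positive, then their sum is at most
\[
\frac{4(q+1+s)}{d}-s\leq\frac{4(q+3)}{d}-2.
\]
The right-hand side equals $4/d$ for even $d$ and $6/d$ for odd $d$, so it is less than $1$ for $d\geq6$.

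For $d=5$ we have $q=1$, $m=2$ and $e_1=e_2=1$. Take $\theta_1=\theta_2=1/2$. The integral in~\eqref{eq:HY} is then at most $C\eps^{-1/6}$, and each of the two norms is at most $C\eps^{-1/8}$.
\end{proof}

\subsection{Laces}\label{sec:laces}

Let $[a,b]$ be an interval of integers. An \emph{edge} on $[a,b]$ is a pair $st$ of integers with $a\leq s<t\leq b$. A set of edges is \emph{connected} if the union of the corresponding open real intervals $(s,t)$ is $(a,b)$. Given a number $U_{st}$ for every edge, put
\[
K[a,b]=\prod_{st}(1+U_{st})=\sum_{E}\prod_{st\in E}U_{st},\qquad
J[a,b]=\sum_{E\text{ connected}}\ \prod_{st\in E}U_{st},
\]
where $E$ runs over sets of edges on $[a,b]$.

A \emph{lace} is a minimal connected set of edges. The only lace with one edge is $\{ab\}$. The laces with $N\geq2$ edges are the sets $\{s_1t_1,\dots,s_Nt_N\}$ with
\[
a=s_1<s_2<t_1\leq s_3<t_2\leq\dots\leq s_N<t_{N-1}<t_N=b.
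\]
These points divide $[a,b]$ into $2N-1$ consecutive intervals, which we call the \emph{lines} of the lace and number from left to right. Only the $N-2$ lines with numbers $3,5,\dots,2N-3$ can have length $0$. The following identity is purely algebraic and holds for arbitrary numbers $U_{st}$.

\begin{lem}[{Brydges and Spencer~\cite{BS}; see also \cite[Chapters 3 and 4]{Slade}}]\label{lem:lace}
To every lace $L$ on $[a,b]$ one can assign a set $\mathcal C(L)$ of edges, not depending on $U$, such that
\[
J[a,b]=\sum_{L}\prod_{st\in L}U_{st}\prod_{st\in\mathcal C(L)}(1+U_{st}).
\]
If $L$ has at least two edges, then $\mathcal C(L)$ contains every edge whose endpoints lie in a common line of $L$.
\end{lem}

Suppose that $N\geq2$ and that a walk $w$ indexed by $[a,b]$ satisfies $w(s_i)=w(t_i)$ for all $i$. Put $y_i=w(s_{i+1})-w(s_i)$ for $1\leq i<N$, and $y_0=y_N=0$. Then the displacement of $w$ along line $2i-1$ is $y_{i-1}+y_i$, and along line $2i$ it is $-y_i$. Counting such walks line by line thus leads to sums of the form
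\[
I(f_1,\dots,f_{2N-1})=\sum_{y_1,\dots,y_{N-1}\in\Z^d}\ \prod_{i=1}^{N}f_{2i-1}(y_{i-1}+y_i)\prod_{i=1}^{N-1}f_{2i}(y_i)
\]
with non-negative even functions $f_l$. We need an interpolated form of the usual bound on these sums.

\begin{lem}\label{lem:diagram}
If $\theta_1,\dots,\theta_{2N-1}\in[0,1)$ have sum $1$, then
\[
I(f_1,\dots,f_{2N-1})\leq\prod_{l}\norm{f_l}_{2/(1-\theta_l)}.
\]
\end{lem}

\begin{proof}
We first show that for every index $j$,
\begin{equation}\label{eq:onesup}
I(f_1,\dots,f_{2N-1})\leq\norm{f_j}_\infty\prod_{l\neq j}\norm{f_l}_2.
\end{equation}
Bound $f_j$ by its supremum and divide the other indices into two groups. The first consists of the odd indices below $j$ and the even indices above $j$, the second of the even indices below $j$ and the odd indices above $j$. Each group has $N-1$ members. In each group the arguments of the functions determine $y_1,\dots,y_{N-1}$, by successive substitution starting from $y_0=0$ or from $y_N=0$. Hence the Cauchy--Schwarz inequality gives~\eqref{eq:onesup}.

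Now let $p_l=2/(1-\theta_l)$. Put $f_{l,j}=f_l^{p_l/2}$ for $l\neq j$ and $f_{j,j}=1$, so that $f_l=\prod_jf_{l,j}^{\theta_j}$. By H\"older's inequality and~\eqref{eq:onesup},
\[
I(f_1,\dots,f_{2N-1})\leq\prod_jI(f_{1,j},\dots,f_{2N-1,j})^{\theta_j}\leq\prod_l\norm{f_l^{p_l/2}}_2^{1-\theta_l}=\prod_l\norm{f_l}_{p_l}.\qedhere
\]
\end{proof}

\section{First meeting times}\label{sec:meeting}

Let $w$ and $w'$ be independent random SAWs starting at $0$, where a SAW of length $n$ is chosen with probability $z^n/\chi$. An event involving $w(s)$ is understood to include the condition that $w$ has length at least $s$. Cutting $w$ at given times $s_1\leq s_2$ and summing over the last part gives
\begin{equation}\label{eq:cut}
\begin{aligned}
\Prob(w(s_1)=x)&\leq c_{s_1}(x)z^{s_1},\\
\Prob(w(s_1)=x,\ w(s_2)=y)&\leq c_{s_1}(x)\,c_{s_2-s_1}(y-x)\,z^{s_2}.
\end{aligned}
\end{equation}

A \emph{meeting} is a pair $(s,s')$ of positive integers with $w(s)=w'(s')$. The \emph{first meeting time} $\tau$ is the least value of $s+s'$ over all meetings, and $\tau=\infty$ if there is none. Pairs of SAWs without a meeting correspond to single SAWs with a marked vertex, and therefore
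\begin{equation}\label{eq:Qprob}
\Prob(\tau=\infty)=\chi^{-2}\sum_{n\geq0}(n+1)c_nz^n=Q(z).
\end{equation}
Our goal in this section is to estimate the moment
\[
M(z)=\Exp\left[\tau^q\,\mathbf 1_{\{\tau<\infty\}}\right].
\]

\begin{pro}\label{pro:moment}
We have $c\Lambda\leq M(z)\leq C\Lambda$.
\end{pro}

For the lower bound we first show that late meetings are sufficiently likely, and then that a late meeting forces a late first meeting of suitable final parts of the two walks. Let $\mathcal T$ be the set of powers of two $T$ with $1\leq T\leq1/\eps$. For $T\in\mathcal T$, let $X_T$ be the number of meetings $(s,s')$ with $T\leq s,s'<2T$.

\begin{lem}\label{lem:late}
We have $\sum_{T\in\mathcal T}T^q\,\Prob(X_T>0)\geq c\Lambda$.
\end{lem}

\begin{proof}
Let $T\in\mathcal T$ and $T\leq s<2T$. Since $c_n\geq\mu^n$ and $\chi\leq C/\eps$, the probability that $w$ has length at least $s$ is at least $(1-\eps)^s/(\eps\chi)\geq c$. On the other hand, \eqref{eq:cut} and Theorem~\ref{thm:HS}\ref{itm:count} give
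\[
\Prob\left(\abs{w(s)}>\kappa\sqrt T\right)\leq C\kappa^{-2}
\]
for every $\kappa>0$. Hence, for a sufficiently large constant $\kappa$, the function
\[
\gamma_T(x)=\sum_{T\leq s<2T}\Prob(w(s)=x)
\]
has total mass at least $cT$ on the ball of radius $\kappa\sqrt T$. By independence and the Cauchy--Schwarz inequality,
\[
\Exp[X_T]=\sum_x\gamma_T(x)^2\geq cT^{2-d/2}.
\]
The exponent $q+2-d/2$ is $0$ for even $d$ and $1/2$ for odd $d$, so
\begin{equation}\label{eq:first}
\sum_{T\in\mathcal T}T^q\,\Exp[X_T]\geq c\Lambda.
\end{equation}

The square $X_T^2$ is at most twice the number of pairs of meetings $(s_1,s_1')$, $(s_2,s_2')$ counted by $X_T$ with $s_1\leq s_2$. Such a pair determines $T$, and $T\leq s_1$. Put $x=w(s_1)$ and $y=w(s_2)$. The walk $w'$ may visit these vertices in either order, so \eqref{eq:cut} and Lemma~\ref{lem:derivatives} give
\begin{equation}\label{eq:second}
\begin{aligned}
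\sum_{T\in\mathcal T}T^q\,\Exp[X_T^2]&\leq2\sum_{x,y}\D^qg(x)\,g(y-x)^2\,\bigl(g(x)+g(y)\bigr)\\
&\leq4\norm{g}_2^2\,\norm{(\D^qg)*g}_\infty\leq C\Lambda.
\end{aligned}
\end{equation}
Finally, by the Cauchy--Schwarz inequality once more,
\[
\Bigl(\sum_{T}T^q\,\Exp[X_T]\Bigr)^2\leq\Bigl(\sum_TT^q\,\Prob(X_T>0)\Bigr)\Bigl(\sum_TT^q\,\Exp[X_T^2]\Bigr),
\]
and the claim follows from~\eqref{eq:first} and~\eqref{eq:second}.
\end{proof}

\begin{lem}\label{lem:chain}
We have $\sum_{T\in\mathcal T}T^q\,\Prob(X_T>0)\leq CM(z)$.
\end{lem}

\begin{proof}
We define times $\tau_1,\tau_2,\dots$ as follows. Let $\tau_1=\tau$. If $\tau_1$ is finite, take the meeting $(s,s')$ with $s+s'=\tau_1$ for which $s$ is smallest. Delete the first $s$ steps of $w$ and the first $s'$ steps of $w'$, and translate the remaining walks so that they start at $0$. Let $\tau_2$ be the first meeting time of the new pair, and continue in this way. Once some $\tau_i$ is infinite, all later ones are set to be infinite.

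Every deletion removes two non-trivial SAWs with the same endpoints. Up to translation, the total weight of all such pairs is $\norm h_2^2\leq B$. After $i-1$ deletions we are left with a pair of SAWs whose first meeting time is $\tau_i$, and the original pair can be recovered from this pair and the deleted parts. Therefore
\begin{equation}\label{eq:taui}
\Exp\left[\tau_i^q\,\mathbf 1_{\{\tau_i<\infty\}}\right]\leq B^{i-1}M(z).
\end{equation}

Suppose that $X_T>0$. We claim that $T/(2i^2)\leq\tau_i<\infty$ for some $i$. If $\tau_l<T/(2l^2)$ for all $l<i$, then fewer than $T$ steps have been deleted in total, because $\sum_l1/(2l^2)<1$. In this case a meeting counted by $X_T$ is still a meeting of the remaining walks, and so $\tau_i$ is finite. Since $\tau_l\geq2$, the inequality $\tau_l<T/(2l^2)$ cannot hold for all $l$, and the first index for which it fails is as claimed.

The sum of $T^q$ over all powers of two $T\leq2i^2\tau_i$ is at most $2(2i^2\tau_i)^q$. Hence
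\[
\sum_{T\in\mathcal T}T^q\,\mathbf 1_{\{X_T>0\}}\leq\sum_{i\geq1}2(2i^2)^q\,\tau_i^q\,\mathbf 1_{\{\tau_i<\infty\}}.
\]
Taking expectations and using~\eqref{eq:taui} and $B<1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:moment}]
The lower bound follows from Lemmas~\ref{lem:late} and~\ref{lem:chain}. For the upper bound, we estimate $\tau^q$ by the sum of $(s+s')^q$ over all meetings. By~\eqref{eq:cut} and Lemma~\ref{lem:derivatives},
\[
M(z)\leq\sum_{s,s'}\sum_x(s+s')^qc_s(x)c_{s'}(x)z^{s+s'}=\D^q(g*g)(0)\leq C\Lambda.\qedhere
\]
\end{proof}

\section{The generating function of the hypercubic lattice}\label{sec:series}

In this section we prove Theorems~\ref{thm:main-1} and~\ref{thm:main-2}. The first subsection expresses $\D^qQ+M$ as an explicit series $R$. In the second we show that $R$ is of smaller order than $\Lambda$.

\subsection{Expanding around the common starting point}

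We regard a pair of walks from $0$ of lengths $n$ and $m$ as a single walk $w$ indexed by $[-n,m]$ with $w(0)=0$. Let $r$ be a non-negative integer or $\infty$. Call an edge $st$ \emph{suppressed} if $s<0<t$ and $t-s>r$, and put
\[
U^r_{st}=\begin{cases}-1&\text{if $w(s)=w(t)$ and $st$ is not suppressed,}\\ 0&\text{otherwise.}\end{cases}
\]
Let $K^r$ and $J^r$ be the quantities of Section~\ref{sec:laces} for these numbers. Then $K^r[-n,m]$ is the indicator function of the condition that both walks are self-avoiding and have no meeting $(s,s')$ with $s+s'\leq r$. For $u,v\geq1$ define
\[
\pi^r_{u,v}=\sum_wJ^r[-u,v],
\]
where the sum runs over all walks $w$ indexed by $[-u,v]$ with $w(0)=0$. If $r\geq u+v$, then no edge on $[-u,v]$ is suppressed, and thus $\pi^r_{u,v}=\pi^\infty_{u,v}$.

Both $M$ and the probabilities of events concerning $\tau$ are quotients of a power series by $\chi^2$, so we may treat them as formal power series in $z$.

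\begin{lem}\label{lem:identity}
As formal power series, $\D^qQ=-M+R$, where
\begin{equation}\label{eq:R}
R(z)=\sum_{u,v\geq1}z^{u+v}\sum_{r=0}^{u+v-1}\bigl((r+1)^q-r^q\bigr)\pi^r_{u,v}.
\end{equation}
\end{lem}

\begin{proof}
Expand $K^r[-n,m]$ as a sum over sets $E$ of edges, and consider the union of the open intervals $(s,t)$ with $st\in E$. If it does not contain $0$, then $E$ splits into a set on $[-n,0]$ and a set on $[0,m]$. Otherwise let $(-u,v)$ be its component containing $0$. Then $E$ splits into an arbitrary set on $[-n,-u]$, a connected set on $[-u,v]$ and an arbitrary set on $[v,m]$. Hence
\[
K^r[-n,m]=K^r[-n,0]\,K^r[0,m]+\sum_{u=1}^n\sum_{v=1}^mK^r[-n,-u]\,J^r[-u,v]\,K^r[v,m].
\]
Every factor $K^r$ on the right belongs to an interval without suppressed edges, and so it just requires the corresponding part of $w$ to be self-avoiding. Multiply by $z^{n+m}$, sum over $n$, $m$ and $w$, and divide by $\chi^2$. For finite $r$ this gives
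\[
\Prob(\tau>r)=1+\sum_{u,v\geq1}\pi^r_{u,v}z^{u+v},
\]
and for $r=\infty$ it gives, by~\eqref{eq:Qprob},
\begin{equation}\label{eq:Qlace}
Q(z)=1+\sum_{u,v\geq1}\pi^\infty_{u,v}z^{u+v}.
\end{equation}
Subtracting, we obtain
\[
\Prob(r<\tau<\infty)=\sum_{u+v>r}\bigl(\pi^r_{u,v}-\pi^\infty_{u,v}\bigr)z^{u+v}.
\]
Now multiply by $(r+1)^q-r^q$ and sum over $r\geq0$. Only finitely many $r$ contribute to each coefficient. The left-hand side becomes $M$, and the right-hand side becomes
\[
R-\sum_{u,v\geq1}(u+v)^q\pi^\infty_{u,v}z^{u+v}.
\]
By~\eqref{eq:Qlace} and $q\geq1$, the last sum is $\D^qQ$.
\end{proof}

\subsection{Bounding the remainder}

The divergence of $\D^qQ$ is caused by laces with one very long line. In the series $R$ this contribution is missing: a long line through time $0$ forces $r$ to be large, and then few values of $r$ remain in~\eqref{eq:R}, unless another line is long as well. The following proof makes this precise.

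\begin{lem}\label{lem:remainder}
The series $R$ converges absolutely for $\abs z<z_c$. For $z_c/2\leq z<z_c$ it satisfies
\[
\abs{R(z)}\leq\begin{cases}C&\text{if }d\geq6,\\ C\eps^{-1/4}&\text{if }d=5.\end{cases}
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lace} to every $J^r[-u,v]$ in~\eqref{eq:R}. This writes $R$ as a sum over $u$, $v$, $r$, walks $w$ and laces $L$ on $[-u,v]$. We bound the sum of the absolute values of all terms. Put $\ell=u+v$ and consider a non-zero term.

No edge of $L$ is suppressed. As $r<\ell$, the edge joining $-u$ and $v$ is suppressed, so $L$ has $N\geq2$ edges. Let $m_1,\dots,m_{2N-1}$ be the lengths of its lines, and let $j$ be the number of the line which contains $[0,1]$. Since $L$ is connected, it has an edge $st$ with $s<0<t$. The interval $[s,t]$ is a union of lines and contains $[0,1]$, so it contains line $j$. Therefore $r\geq t-s\geq m_j$. For fixed $u$, $v$, $w$ and $L$, the factors $(r+1)^q-r^q$ of the non-zero terms thus add up to at most
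\begin{equation}\label{eq:weight}
\ell^q-m_j^q\leq q\,\ell^{q-1}\sum_{l\neq j}m_l.
\end{equation}

Next, $w(s)=w(t)$ for every $st\in L$. By the last statement of Lemma~\ref{lem:lace}, the walk $w$ is self-avoiding on every line other than line $j$. On line $j$ it is the concatenation of two SAWs, one of them possibly trivial, which are joined at time $0$. The triple $(u,v,L)$ is determined by $N$, $j$, the lengths $m_l$ and the position of time $0$ within line $j$.

Fix $N$ and $j$, and substitute $\ell=\sum_lm_l$ in~\eqref{eq:weight}. The right-hand side becomes a sum of at most $q(2N)^q$ monomials $\prod_lm_l^{i_l}$ of degree $q$, each of which has $i_l\geq1$ for some $l\neq j$. Summing over the parts of $w$ line by line, we see that one such monomial contributes at most $I(f_1,\dots,f_{2N-1})$, where
\[
f_l=\begin{cases}
\D^{i_j}(g*g)&\text{if }l=j,\\
\D^{i_l}g&\text{if $l\neq j$ and }i_l\geq1,\\
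g&\text{if $l\neq j$, $i_l=0$ and }l\in\{3,5,\dots,2N-3\},\\
h&\text{otherwise.}
\end{cases}
\]

Let $e_j=i_j+1$, and let $e_l=i_l$ for $l\neq j$. Call line $l$ \emph{heavy} if $e_l\geq1$. The numbers $e_l$ have sum $q+1$, and at least two lines are heavy. By Lemma~\ref{lem:derivatives}, every heavy line satisfies $f_l\leq Cg^{*(e_l+1)}$. We apply Lemma~\ref{lem:diagram}, taking $\theta_l$ from Lemma~\ref{lem:shared} on the heavy lines and $\theta_l=0$ on all others.

Write $\Delta$ for the bound of Lemma~\ref{lem:shared}. The heavy lines together contribute at most $C\Delta$. Of the other lines, at most $N-2$ carry the function $g$, and at least $(N+1)-(q+1)$ carry the function $h$. Since $\norm g_2^2\leq1+B$ and $\norm h_2^2\leq B<1$, it follows that
\[
I(f_1,\dots,f_{2N-1})\leq C\Delta\,\bigl(B(1+B)\bigr)^{N/2}.
\]
Summing over the monomials, over $j$ and over $N$, we find that the absolute values of all terms add up to at most
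\[
C\Delta\sum_{N\geq2}N^{q+1}\bigl(B(1+B)\bigr)^{N/2}.
\]
This series converges by Theorem~\ref{thm:HS}\ref{itm:bubble}. The bound on $R$ follows, and so does absolute convergence for all $\abs z<z_c$.
\end{proof}

We can now combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
The functions $Q$ and $M$ are quotients of power series which converge for $\abs z<z_c$, and their denominator $\chi^2$ is positive on $[0,z_c)$. Hence they are analytic in a neighbourhood of this interval. By Lemma~\ref{lem:remainder}, so is $R$. The identity of Lemma~\ref{lem:identity} therefore holds on all of $[0,z_c)$, that is,
\[
-\D^qQ(z)=M(z)-R(z).
\]
Proposition~\ref{pro:moment} gives $c\Lambda\leq M(z)\leq C\Lambda$, and Lemma~\ref{lem:remainder} gives $R(z)/\Lambda\to0$ as $\eps\to0$.
\end{proof}

We recall the statement of our first main result before deducing it.

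\begingroup
\def\thethm{\ref{thm:main-1}}
\begin{thm}
Let $F_{\SAW}$ be the SAW-generating function of $\Z^d$. If $d\geq6$ is even, then $F_{\SAW}$ is transcendental over $\mathbb{C}(z)$. For every $d\geq5$, it has no meromorphic continuation to a neighbourhood of $z_c$, and in particular it is not rational.
\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
Suppose that $F_{\SAW}$ is algebraic. Algebraic functions form a field which is closed under differentiation, so $\D^qQ$ is algebraic as well. It is not identically zero by Theorem~\ref{thm:main-2}. By Puiseux's theorem there are $\beta\neq0$ and $\alpha\in\mathbb Q$ such that $\D^qQ(z)\sim\beta\eps^\alpha$ as $z$ increases to $z_c$. For even $d$ this contradicts Theorem~\ref{thm:main-2}, because no power of $\eps$ is comparable to $\log(1/\eps)$.

If $F_{\SAW}$ continues meromorphically to a neighbourhood of $z_c$, then so does $\D^qQ$, and the same asymptotic relation holds with an integer $\alpha$. This contradicts Theorem~\ref{thm:main-2} for even and for odd $d$.
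\end{proof}

\begin{rmk}
For odd $d$, the order $\eps^{-1/2}$ in Theorem~\ref{thm:main-2} is compatible with algebraicity. To prove transcendence by the present route one would have to find a logarithm further down in the expansion of $Q$ at $z_c$. Our estimates do not reach that far.
\end{rmk}

\section{Connective constants of finitely presented groups}\label{sec:groups}

In this section Cayley graphs are taken with respect to finite symmetric generating sets and are made simple by discarding loops and multiple edges. The connective constant of a finite graph is $0$. For every Cayley graph, submultiplicativity gives $\mu=\inf_{n\geq1}c_n^{1/n}$. A real number is \emph{computable} if some algorithm produces rational approximations of it to any prescribed precision; all real algebraic numbers are computable.

We use the following strict inequality.

\begin{thm}[Grimmett and Li~\cite{GL}]\label{thm:GL}
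Let $\Gamma=\langle S\mid\mathcal R\rangle$ be an infinite, finitely generated group, and let $x$ be a word over $S$ which represents a non-trivial element of $\Gamma$. Then the Cayley graph of $\langle S\mid\mathcal R\cup\{x\}\rangle$ has a strictly smaller connective constant than that of $\Gamma$.
\end{thm}

\begingroup
\def\thethm{\ref{thm:main-3}}
\begin{thm}
Let $\Gamma$ be a finitely presented group with unsolvable word problem. Then the connective constant of every Cayley graph of $\Gamma$ is uncomputable, and in particular transcendental.
\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
Fix a finite symmetric generating set $S$, a linear order on $S$, and a finite presentation $\langle S\mid\mathcal R\rangle$ of $\Gamma$. The group is infinite because its word problem is unsolvable. Suppose that the connective constant $\mu$ of its Cayley graph is computable. For a word $x$ over $S$, let $\Gamma_x=\langle S\mid\mathcal R\cup\{x\}\rangle$, and let $\mu_x$ be the connective constant of the Cayley graph of $\Gamma_x$. By Theorem~\ref{thm:GL}, we have $x\neq1$ in $\Gamma$ if and only if $\mu_x<\mu$.

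Given $x$, enumerate all words which are trivial in $\Gamma_x$. At stage $m$ of this enumeration, discard every letter which is already known to equal an earlier letter. Let $c_{n,m}$ be the number of words of length $n$ in the remaining letters none of whose non-empty subwords is already known to be trivial. These numbers are computable from $x$, $n$ and $m$, and they are non-increasing in $m$. For large $m$ they equal the number of SAWs of length $n$ in the Cayley graph of $\Gamma_x$. Hence
\[
\mu_x=\inf_{n,m\geq1}c_{n,m}^{1/n}.
\]

Thus $x\neq1$ in $\Gamma$ if and only if $c_{n,m}^{1/n}<\mu$ for some $n$ and $m$. As $\mu$ is computable, such a strict inequality can be confirmed in finite time whenever it holds. So the non-trivial words of $\Gamma$ can be enumerated. The trivial words can be enumerated from the presentation, and running both enumerations in parallel solves the word problem, a contradiction.
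\end{proof}

Groups as in Theorem~\ref{thm:main-3} exist by the theorem of Novikov and Boone~\cite{Boone}. If $\Gamma$ is one of them, then so is $\Gamma\times\Z$, which has exactly one end. Hence there are one-ended, finitely presented groups all of whose Cayley graphs have transcendental connective constants.

\end{document}
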